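\documentclass[11pt, letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\bbE}{\mathbb{E}}

\title{A Counting Proof of the Price of Uncertain Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Braverman and Juba gave lower bounds on the redundancy of one-way source coding
when the priors of the sender and receiver agree only up to a factor $\alpha$.
We replace their proofs by a short counting argument. For error-free coding it
gives redundancy at least $2\log\alpha-\log\log\alpha-7$, which strengthens
their theorem. For error probability $\epsilon\geq 1/\alpha$, one more count
gives $(1-\epsilon)\log\alpha+\log 1/\epsilon-\log\log\alpha-11$. Their bound
for this setting is stated without the factor $1-\epsilon$. We show by a nearly
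matching coding scheme that the factor is necessary.
\end{abstract}

\section{Introduction}

Shannon's theory of source coding~\cite{shannon48} assumes that the two parties
agree on the distribution of the message. Juba, Kalai, Khanna and
Sudan~\cite{jkks11}, motivated by ambiguity in natural language, asked what
happens when the agreement is approximate. In their model the sender knows the
source distribution $P$, and the receiver knows only a prior $Q$ whose
probabilities are within a factor $\alpha$ of those of $P$. They showed that,
with shared randomness, $H(P)+2\log\alpha+O(1)$ bits suffice on average.

Braverman and Juba~\cite{bj19} proved that the coefficient $2$ is optimal.
Their first main theorem says that every error-free scheme has redundancy at
least
\begin{equation}\label{bj-zero}
2\log\alpha-3\log\log\alpha-O(1).
\end{equation}
For schemes that may err with probability $\epsilon$, and for all sufficiently
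large $\alpha>1/\epsilon$, they stated the lower bound
\begin{equation}\label{bj-eps}
\log\alpha+\log\frac1\epsilon-\frac92\log\log\alpha-O(1).
\end{equation}
Both of their arguments use the min-max theorem, an entropy estimate, and
Markov's inequality to isolate the messages with short codewords. The second
continues with a convexity bound on the number of collisions and an estimate
of the probability that a collision occurs.

We give a proof that needs none of these steps. Theorem~\ref{zero-lb}
establishes~\eqref{bj-zero} with $1$ in place of the coefficient $3$.
Theorem~\ref{eps-lb} establishes~\eqref{bj-eps} with $1$ in place of $9/2$, but
with an additional term $-\epsilon\log\alpha$. This correction cannot be
avoided: as stated, \eqref{bj-eps} is false for every fixed
$\epsilon\in(0,1)$.

We keep the shape of the hard instance of~\cite{bj19}, in which the sender's
prior favors one of $n$ messages and the receiver's prior favors a set of about
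$\alpha$ messages containing it. We make two changes. First, the receiver's
prior is the \emph{average} of the sender's priors over the set, so that
closeness can be checked in one line. Second, we let $n$ depend on $\epsilon$,
and take it small enough that the sender must give nearly all of the $n$
favored messages distinct codewords. Both bounds then follow from the scarcity
of short binary strings. The inequalities involved are linear, so they can
simply be averaged over the shared randomness.

\subsection{Aside: why the factor $1-\epsilon$?}

A sender who is charged for expected length can spend her error allowance by
sending nothing on about an $\epsilon$ fraction of the occasions. This saving
is well known in ordinary source coding; see Koga and Yamamoto~\cite{ky05} and
Kostina, Polyanskiy and Verd\'u~\cite{kpv15}. Here it amounts to about
$\epsilon\log\alpha$ bits, which for fixed $\epsilon$ exceeds any multiple of
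$\log\log\alpha$. Theorem~\ref{eps-ub} gives the details.

Such a scheme also shows where the argument for~\eqref{bj-eps} breaks down. The
proof of~\cite[Lemma~4]{bj19} bounds a collision probability from below on
average over the sender's message, and then uses the bound in a product as
though it held for each message. The collisions may instead be concentrated on
the few messages that the sender has abandoned.

\section{The Model and Earlier Work}

We use the definitions of~\cite{bj19}. Logarithms are binary, $M$ is a finite
set of messages, and $\alpha$ is a positive integer. The sender, Alice, and the
receiver, Bob, share an infinite uniformly random binary string $R$.

\begin{definition}[Close priors~\cite{jkks11}]
Distributions $P$ and $Q$ on $M$ are \emph{$\alpha$-close} if
$P(x)/\alpha\leq Q(x)\leq\alpha P(x)$ for all $x\in M$.
\end{definition}

\begin{definition}[Coding schemes~\cite{jkks11,hs16,bj19}]
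A \emph{scheme} consists of an encoder $E(m,\alpha,R,P)\in\{0,1\}^*$ and a
decoder $D(c,\alpha,R,Q)\in M$. It is \emph{error-free} if
\[
D(E(m,\alpha,R,P),\alpha,R,Q)=m
\]
for all $m$, all $R$, and all $\alpha$-close $P$ and $Q$. It is an
\emph{$\epsilon$-error} scheme if, for each $\alpha$-close pair, this equation
holds with probability at least $1-\epsilon$ over $R$ and an independent
$m\sim P$.
\end{definition}

\begin{definition}[Redundancy~\cite{bj19}]
The \emph{encoding length} of a scheme on $P$ is
$\bbE_{m\sim P,R}|E(m,\alpha,R,P)|$. Let $\ell(P)$ be the least expected length
under $P$ of a one-to-one map $M\to\{0,1\}^*$. The \emph{redundancy on $P$} is
the encoding length minus $\ell(P)$, and the \emph{redundancy of the scheme} is
the worst case of this quantity over $P$.
\end{definition}

The error-free lower bound should be compared with the following result, which
builds on a hashing technique of Braverman and Rao~\cite{br14}.

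\begin{theorem}[Juba et al.~\cite{jkks11}]\label{jkks}
Some error-free scheme has encoding length at most $H(P)+2\log\alpha+O(1)$ on
every $P$, where $H$ denotes entropy.
\end{theorem}

A lower bound requires enough messages, since Alice can always send an index
into $M$. We assume $|M|\geq\alpha^2/\log\alpha$, which is asymptotically the
size of the message set used in~\cite{bj19}.

Like the error-free proof in~\cite{bj19}, ours rests on the principle that two
inputs which the receiver might have to distinguish need different codewords.
This goes back to Witsenhausen~\cite{wit76} and underlies Orlitsky's league
problem~\cite{orl90}. Haramaty and Sudan~\cite{hs16}, who introduced the
positive-error variant, applied it to uncertain priors by coloring each prior
with the codeword of its likeliest message. We use the same coloring. Our lower
bounds invoke no outside results.

\section{The Price of Uncertainty by Counting}

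We begin with error-free schemes. The two lemmas in that proof hold for
arbitrary schemes, and we will use them again when errors are allowed.

\subsection{Lower bound for error-free schemes}

\begin{theorem}\label{zero-lb}
Let $\alpha\geq2$ and $|M|\geq\alpha^2/\log\alpha$. For every error-free scheme
there are $\alpha$-close priors $P$ and $Q$ such that the redundancy on $P$ is
at least $2\log\alpha-\log\log\alpha-7$.
\end{theorem}

\begin{proof}
Let $n$ be an integer with $\alpha\leq n\leq\lceil\alpha^2/\log\alpha\rceil$,
and put
\[
L=\lfloor\log n\rfloor\leq2\log\alpha,\qquad
\delta=\frac{n-1}{\alpha^2}<\frac1{\log\alpha},
\]
so that $\delta L\leq2$. All our priors are supported on $n$ messages, which we
identify with $[n]=\{1,\dots,n\}$. For $m\in[n]$, and for $S\subseteq[n]$ of
size $\alpha$, define
\[
P_m(x)=\begin{cases}1-\delta&\text{if }x=m,\\
1/\alpha^2&\text{if }x\in[n]\setminus\{m\},\end{cases}
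\qquad\qquad
Q_S=\frac1\alpha\sum_{y\in S}P_y .
\]

\begin{lemma}\label{close}
If $m\in S$, then $P_m$ and $Q_S$ are $\alpha$-close.
\end{lemma}

\begin{proof}[Proof of Lemma]
Let $x\in[n]$. We have $P_y(x)=P_x(y)$, and $P_m(x)\geq1/\alpha^2$ because
$n\leq\alpha^2$. Hence
\[
\frac{P_m(x)}\alpha\leq Q_S(x)=\frac1\alpha\sum_{y\in S}P_x(y)
\leq\frac1\alpha\leq\alpha P_m(x).\qedhere
\]
\end{proof}

Call $c_R(m)=E(m,\alpha,R,P_m)$ the \emph{codeword} of $m$. Say that $m\in[n]$
is a \emph{repeat} if some $m'<m$ has the same codeword. Let $d_R$ be the
number of repeats, and let $\rho=\bbE_R[d_R]/n$.

\begin{lemma}\label{count}
For any scheme, the redundancy on some $P_m$ is at least
$L-(1-\delta)\rho L-6$.
\end{lemma}

\begin{proof}[Proof of Lemma]
Fix $R$. There are $n-d_R$ distinct codewords, and fewer than $2^t$ binary
strings have length less than $t$. Therefore
\[
\sum_{m=1}^n|c_R(m)|\geq\sum_{t=1}^L\#\{m:|c_R(m)|\geq t\}
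\geq\sum_{t=1}^L(n-d_R-2^t)\geq(n-d_R)L-2n.
\]
The source $P_m$ emits $m$ with probability $1-\delta$. Averaging over $R$ and
$m$, we find a $P_m$ whose encoding length is at least
\[
(1-\delta)\bigl((1-\rho)L-2\bigr)\geq L-(1-\delta)\rho L-4.
\]
On the other hand $\ell(P_m)\leq\delta L\leq2$, since we can encode $m$ by the
empty string and the rest of $[n]$ by distinct nonempty strings of length at
most $L$, of which there are $2^{L+1}-2\geq n-1$.
\end{proof}

Now suppose that the scheme is error-free. Any two messages of $[n]$ lie in a
common set $S$. By Lemma~\ref{close}, Bob with prior $Q_S$ recovers each of
them from its codeword, so their codewords differ. Thus $\rho=0$. With
$n=\lceil\alpha^2/\log\alpha\rceil$, Lemma~\ref{count} gives a $P_m$ with
redundancy at least $L-6\geq2\log\alpha-\log\log\alpha-7$, and any $Q_S$ with
$m\in S$ completes the pair.
\end{proof}

\subsection{The price when decoding may fail}

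We first give the scheme that forces the correction to~\eqref{bj-eps}. The
lower bound in Section~\ref{eps-lb-sec} does not depend on it.

\subsubsection{A coding scheme that sometimes gives up}

The case $\eta=\epsilon$ below is~\cite[Theorem~7]{bj19}, and the hashing
argument is taken from there. We add only the option of sending nothing.

\begin{theorem}\label{eps-ub}
For $0<\eta\leq\epsilon<1$ there is an $\epsilon$-error scheme with encoding
length at most
\[
(1-\epsilon+\eta)\Bigl(H(P)+\log\alpha+\log\frac1\eta+1\Bigr).
\]
If $\epsilon\log\alpha\geq2$, the choice $\eta=1/\log\alpha$ gives redundancy
at most
\[
(1-\epsilon)\log\alpha+\log\frac1\epsilon+\log\log\alpha+6.
\]
\end{theorem}

\begin{proof}
Put $\gamma=\epsilon-\eta$. Use $R$ to mark each message with probability
$\gamma$, and to give each message $x$ an infinite uniform binary string $r_x$,
all independently. If her message $m$ is marked, Alice sends the empty string.
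Otherwise she sends the first $\lceil\log\frac{\alpha}{\eta P(m)}\rceil$ bits
of $r_m$. (Messages of probability zero are encoded arbitrarily.) This gives
the stated encoding length.

Bob outputs a message $x$ that maximizes $Q(x)$ among those whose $r_x$ begins
with the received string. At most $1/Q(m)\leq\alpha/P(m)$ messages $x\neq m$
have $Q(x)\geq Q(m)$. If $m$ is unmarked, each of them matches with probability
at most $\eta P(m)/\alpha$. So the error probability is at most
$\gamma+\eta=\epsilon$.

For the redundancy, write $\ell=\ell(P)$. Alon and Orlitsky~\cite{ao94} proved
that $H(P)\leq\ell+\log(\ell+1)+\log e$ for every $P$. Applying $\log u\leq u$
to $u=\gamma(\ell+1)$ gives $\log(\ell+1)\leq\log(1/\gamma)+\gamma\ell+1$. Our
choice of $\eta$ ensures $\gamma\geq\epsilon/2$, so
\[
(1-\gamma)H(P)-\ell\leq\log\frac1\gamma+3\leq\log\frac1\epsilon+4.
\]
The rest of the bound on the encoding length is
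\[
(1-\gamma)(\log\alpha+\log\log\alpha+1)
\leq(1-\epsilon)\log\alpha+\log\log\alpha+2.\qedhere
\]
\end{proof}

For fixed $\epsilon$ and growing $\alpha$, this redundancy is at most
$(1-\epsilon+o(1))\log\alpha$, which contradicts~\eqref{bj-eps}.

\subsubsection{Lower bound for schemes with errors}\label{eps-lb-sec}

An error-free scheme has no repeats. We now show that a scheme with small error
has few.

\begin{theorem}\label{eps-lb}
Let $\alpha\geq2$, $|M|\geq\alpha^2/\log\alpha$, and $1/\alpha\leq\epsilon<1$.
For every $\epsilon$-error scheme there are $\alpha$-close priors $P$ and $Q$
such that the redundancy on $P$ is at least
\[
(1-\epsilon)\log\alpha+\log\frac1\epsilon-\log\log\alpha-11.
\]
\end{theorem}

\begin{proof}
We keep the priors and notation from the proof of Theorem~\ref{zero-lb}, with
$n$ still to be chosen.

\begin{lemma}\label{repeats}
Every $\epsilon$-error scheme satisfies
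$(1-\delta)\rho\leq\epsilon\,\frac{n-1}{\alpha-1}$.
\end{lemma}

\begin{proof}[Proof of Lemma]
Let $W_{R,S}$ count the $m\in S$ for which $D(c_R(m),\alpha,R,Q_S)\neq m$. For
each $m\in S$, the scheme errs on the pair $(P_m,Q_S)$ with probability at most
$\epsilon$ by Lemma~\ref{close}, and $P_m$ emits $m$ with probability
$1-\delta$. Summing over $m\in S$ gives
$(1-\delta)\bbE_R[W_{R,S}]\leq\epsilon\alpha$.

For fixed $R$, join each repeat by an edge to the least message with the same
codeword. This produces $d_R$ edges, forming one star for each codeword. If $S$
contains $j\geq1$ edges of a star, it contains $j+1$ messages with the same
codeword, and Bob is wrong on at least $j$ of them. So $W_{R,S}$ is at least
the number of edges inside $S$. A uniformly random $S$ of size $\alpha$
contains a given edge with probability $\frac{\alpha(\alpha-1)}{n(n-1)}$, and
therefore
\[
\epsilon\alpha\geq(1-\delta)\,\bbE_{R,S}[W_{R,S}]
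\geq(1-\delta)\,\rho n\cdot\frac{\alpha(\alpha-1)}{n(n-1)}.\qedhere
\]
\end{proof}

By Lemmas~\ref{count} and~\ref{repeats}, the redundancy on some $P_m$ is at
least
\begin{equation}\label{master}
L-\epsilon\,\frac{n-1}{\alpha-1}\,L-6.
\end{equation}
If $\epsilon\leq1/\log\alpha$, take $n=\lceil\alpha/(\epsilon\log\alpha)\rceil$,
which lies in the permitted range because $\epsilon\geq1/\alpha$. Then
$\epsilon\frac{n-1}{\alpha-1}\leq2/\log\alpha$, so~\eqref{master} is at least
\[
L-10\geq\log\alpha+\log\frac1\epsilon-\log\log\alpha-11.
\]
If $\epsilon>1/\log\alpha$, take $n=\alpha$. Then~\eqref{master} is at least
$(1-\epsilon)\log\alpha-7$, which suffices because
$\log(1/\epsilon)<\log\log\alpha$.
\end{proof}

The constants in Theorems~\ref{eps-ub} and~\ref{eps-lb} are absolute, so
$\epsilon\geq1/\alpha$ may vary with $\alpha$. Together the theorems show that
the bound $\log\alpha+\log1/\epsilon-O(\log\log\alpha)$ announced
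in~\cite{bj19} holds if and only if $\epsilon\log\alpha=O(\log\log\alpha)$. The
more specific inequality~\eqref{bj-eps} follows from Theorem~\ref{eps-lb}
whenever $\epsilon\log\alpha\leq\frac72\log\log\alpha$, and fails by
Theorem~\ref{eps-ub} whenever
$\epsilon\log\alpha-\frac{11}2\log\log\alpha\to\infty$. Between these two
thresholds only the coefficient of $\log\log\alpha$ is in question, and we do
not determine it.

\section{Questions for future work}

Braverman and Juba asked for the optimal redundancy up to an additive constant,
and we have not settled that question. Our argument loses $\log\log\alpha$ bits
because it shrinks the message set by a factor of $\log\alpha$, so that the
repeats and the unlikely messages each cost only $O(1)$ bits. Can an equally
short argument avoid this loss?

Our proof also makes no distinction between deterministic and randomized
schemes. The deterministic schemes of Haramaty and Sudan~\cite{hs16} have
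encoding lengths that grow with $|M|$. In view of Theorem~\ref{jkks}, a proof
that such growth is necessary would have to use a property of the coloring
$c_R$ that does not survive averaging over $R$.

\begin{thebibliography}{10}

\bibitem{shannon48}
C.~E. Shannon, ``A mathematical theory of communication,'' \emph{Bell System
Technical Journal}, vol.~27, pp.~379--423 and 623--656, 1948.

\bibitem{jkks11}
B.~Juba, A.~T. Kalai, S.~Khanna, and M.~Sudan, ``Compression without a common
prior: an information-theoretic justification for ambiguity in language,'' in
\emph{Innovations in Computer Science}, 2011.

\bibitem{bj19}
M.~Braverman and B.~Juba, ``The price of uncertain priors in source coding,''
\emph{IEEE Trans. Inf. Theory}, vol.~65, 2019. Statement numbers refer to
arXiv:1811.08976, where \eqref{bj-zero} and~\eqref{bj-eps} are Theorems~6
and~8.

\bibitem{ky05}
H.~Koga and H.~Yamamoto, ``Asymptotic properties on codeword lengths of an
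optimal FV code for general sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~51,
no.~4, pp.~1546--1555, 2005.

\bibitem{kpv15}
V.~Kostina, Y.~Polyanskiy, and S.~Verd\'u, ``Variable-length compression
allowing errors,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~8,
pp.~4316--4330, 2015. arXiv:1402.0608.

\bibitem{hs16}
E.~Haramaty and M.~Sudan, ``Deterministic compression with uncertain priors,''
\emph{Algorithmica}, vol.~76, no.~3, pp.~630--653, 2016. arXiv:1211.5718.

\bibitem{br14}
M.~Braverman and A.~Rao, ``Information equals amortized communication,''
\emph{IEEE Trans. Inf. Theory}, vol.~60, no.~10, pp.~6058--6069, 2014.

\bibitem{wit76}
H.~S. Witsenhausen, ``The zero-error side information problem and chromatic
numbers,'' \emph{IEEE Trans. Inf. Theory}, vol.~22, no.~5, pp.~592--593, 1976.

\bibitem{orl90}
A.~Orlitsky, ``Worst-case interactive communication I: Two messages are almost
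optimal,'' \emph{IEEE Trans. Inf. Theory}, vol.~36, no.~5, pp.~1111--1126,
1990.

\bibitem{ao94}
N.~Alon and A.~Orlitsky, ``A lower bound on the expected length of one-to-one
codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~40, no.~5, pp.~1670--1672, 1994.

\end{thebibliography}

\end{document}
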